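\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\title{On the failure of the exchange of intersection and supremum\\
of $\sigma$-fields for all informative observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Feller Markov chain on the circle with trivial tail
$\sigma$-field whose nonlinear filter fails to be uniquely ergodic for
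\emph{every} observation model that carries a finite, nonzero amount of
information. In particular, this happens for every nonconstant bounded
observation function and every level of additive Gaussian noise. The
counterexample of R.\ van Handel to the exchange of intersection and supremum
of $\sigma$-fields required a special observation function and small noise.
We also give a counterexample in the original setting of H.\ Kunita (1971):
continuous time, a compact state space, and white noise observations.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Let $(X_k)_{k\in\ZZ}$ be a stationary Markov chain in a Polish space $E$,
with transition kernel $P$ and marginal law $\mu$. Let $\Phi$ be a kernel
from $E$ to a Polish space $F$, and suppose that, given the chain, the
observations $(Y_k)_{k\in\ZZ}$ are independent with laws $\Phi(X_k,\cdot\,)$.
We call $(X_k,Y_k)_{k\in\ZZ}$ a stationary \emph{hidden Markov model}. We write
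$Y_{m,n}=(Y_m,\ldots,Y_n)$ and $\FF^Y_{m,n}=\sigma\{Y_{m,n}\}$, and use similar
notation for other processes and for infinite time intervals.

The \emph{nonlinear filter} $\pi_n=\PP[X_n\in\cdot\,|Y_{1,n}]$ is a
measure-valued Markov process. Its transition kernel $\mathsf{\Pi}(\nu,\cdot\,)$
is the law of the conditional distribution of $X_1$ given $Y_1$ when
$X_0\sim\nu$. Whether this process is uniquely ergodic depends on the identity
\begin{equation}
\label{eq:exchg}
  \bigcap_{n\ge0}\big(\FF^Y_{-\infty,0}\vee\FF^X_{-\infty,-n}\big)
  =\FF^Y_{-\infty,0}\qquad\PP\text{-a.s.}
\end{equation}

\begin{thm}[Kunita; see {\cite[Theorem 1.1]{vH12}}]
\label{thm:kunita}
There is always a $\mathsf{\Pi}$-invariant probability measure with
barycenter $\mu$, and it is unique if \eqref{eq:exchg} holds. If $\Phi$ has a
transition density with respect to a $\sigma$-finite measure, then uniqueness
implies \eqref{eq:exchg}.
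\end{thm}

The hidden process is \emph{purely nondeterministic} if
$\bigcap_n\FF^X_{-\infty,-n}$ is a.s.\ trivial. In this case \eqref{eq:exchg}
says that the intersection may be exchanged with the supremum. Kunita
\cite{Kun71} made this exchange without justification, and concluded that the
filter of a purely nondeterministic process is uniquely ergodic. We are
concerned with how badly this conclusion can fail.

\subsection{Positive results and counterexamples}

The gap was found by Baxendale, Chigansky and Liptser \cite{BCL04}, whose
counterexample has noiseless observations. Call the observations
\emph{nondegenerate} if $\Phi$ has a strictly positive transition density.
Van Handel \cite{vH09} proved that nondegeneracy implies \eqref{eq:exchg} when
the hidden process is absolutely regular. Tong and van Handel \cite{TvH14}
extended this theory to chains that are locally mixing or admit suitable
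asymptotic couplings.

Pure nondeterminism and nondegeneracy are not enough. This is the main result
of van Handel \cite{vH12}, the work closest to ours. His hidden process is a
random walk in random scenery, realized on a noncompact sequence space. The
observations are $Y_n=h(X_n)+\varepsilon\gamma_n$, where $\gamma_n$ is Gaussian
and $h$ is a particular function that conceals a symmetry of the scenery. The
proof uses the scenery reconstruction theorem of Matzinger and Rolles
\cite{MR03}, and requires $\varepsilon$ to be small. Rebeschini and van Handel
\cite{RvH15} later gave an example with an i.i.d.\ hidden field and
infinite-dimensional observations, which are only locally nondegenerate. There
the filter is unstable for weak noise and stable for strong noise.

All these examples depend on a symmetry and on accurate observations. One might
therefore hope that Kunita's conclusion survives for generic observation
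functions, or for large noise, or for finite-dimensional hidden processes. We
will see that none of these conditions suffices.

\subsection{Main results}

Let $I$ denote mutual information and $H$ entropy, with natural logarithms.
Let $\TT=\RR/\ZZ$, and fix throughout the paper
\[
  q_j=\exp(-100^j),\qquad j\ge1.
\]
Let $(\beta_{k,j})_{k\in\ZZ,\,j\ge1}$ be independent $\{0,1\}$-valued variables
with $\PP[\beta_{k,j}=1]=q_j$. Our hidden process is the doubling map with rare
random kicks:
\begin{equation}
\label{eq:chain}
  X_k=2X_{k-1}+\xi_k \pmod 1,\qquad \xi_k=\sum_{j\ge1}3^{-j}\beta_{k,j}.
\end{equation}

\begin{thm}
\label{thm:main}
Let $(X_k)_{k\in\ZZ}$ be the stationary Markov chain \eqref{eq:chain} whose
marginal $\mu$ is Lebesgue measure on $\TT$.
\begin{enumerate}
\item The kernel $P$ is Feller, and $P^nf\to\mu(f)$ uniformly for every
continuous $f$. The chain is purely nondeterministic and is a factor of an
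i.i.d.\ sequence.
\item Let $\Phi$ be any observation kernel, into any Polish space, such that
$0<I(X_0;Y_0)<\infty$. Then
\begin{equation}
\label{eq:rate}
  \lim_{n\to\infty}\frac1n\,I(X_0;Y_{1,n})>0.
\end{equation}
The identity \eqref{eq:exchg} fails, and there is more than one
$\mathsf{\Pi}$-invariant measure with barycenter $\mu$. Moreover, for some
bounded continuous $f$,
\begin{equation}
\label{eq:unstable}
  \lim_{n\to\infty}\EE\big|\EE[f(X_n)|X_0,Y_{1,n}]-\EE[f(X_n)|Y_{1,n}]\big|>0.
\end{equation}
\end{enumerate}
\end{thm}

The second part covers $Y_n=h(X_n)+\varepsilon\gamma_n$, with i.i.d.\ standard
Gaussian vectors $\gamma_n$, for every $\varepsilon>0$ and every square
integrable $h$ that is not a.e.\ constant. Indeed, in this case
$0<I(X_0;Y_0)\le\mu(|h|^2)/2\varepsilon^2$. It also covers every finite-valued
observation, noisy or not, that is not independent of the hidden state.

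\begin{rem}
Neither inequality in the hypothesis can be omitted. If $I(X_0;Y_0)=0$, the
observations are independent of the chain, and \eqref{eq:exchg} holds because
the exchange is valid for independent $\sigma$-fields. If $Y_n=X_n$, the
information is infinite and \eqref{eq:exchg} is trivial. Thus, among
observations of finite information, our chain satisfies \eqref{eq:exchg}
\emph{if and only if the observations are independent of it}.
\end{rem}

Kunita stated his theorem for a continuous time Feller process on a compact
space, observed in white noise. The examples above lie outside this setting,
and we know of no earlier counterexample within it. Our method provides one,
which again works for all observation functions.

\begin{thm}
\label{thm:cont}
There is a stationary, purely nondeterministic Feller process $(X_t)_{t\in\RR}$
on a compact metrizable space $E$, whose marginal $\mu$ is not a point mass,
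with the following property. Let $h:E\to\RR$ be bounded, measurable and not
$\mu$-a.e.\ constant, and let
\[
  dY_t=h(X_t)\,dt+dW_t,
\]
where $W$ is a Brownian motion independent of $X$. Then \eqref{eq:exchg} fails,
$\FF^Y_{-\infty,0}$ being generated by the increments of $Y$ up to time zero.
If $h$ is continuous, the filter has more than one invariant measure with
barycenter $\mu$.
\end{thm}

As $h$ may be rescaled, the noise level in Theorem \ref{thm:cont} is arbitrary.

Here is the idea behind Theorem \ref{thm:main}. The doubling map brings the
binary digits of $X_0$ into view one after another, so that the observations
keep acquiring information about $X_0$. The kicks make the tail $\sigma$-field
trivial, but they can destroy this information only at the rate of their
entropy. For one given observation, it would be enough to make all the kicks
rare. The difficulty is that the kicks must be fixed first, while the
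observation may be arbitrarily weak and irregular. We therefore split the noise
in two. The first $j$ ternary digits of $\xi_k$ only move the state within a
coset of a finite group. We show that such finite-state noise cannot hide the
orbit: for any informative observation, information gets through at rate at
least $q_j^2$ once $j$ is large. The remaining digits have entropy at most
$q_j^3$, which is too little to cancel this gain.

\begin{rem}
The use of \eqref{eq:rate} was suggested by the work of Lindenstrauss, Peres
and Schlag \cite{LPS02}. They use Bernoulli convolutions to construct
$K$-partitions whose conditional entropy is smaller than the entropy of the
system. In these terms, \eqref{eq:rate} says that for our chain such a deficit
is visible in every nontrivial noisy observation. Entropy is used in the
opposite direction, to prove stability, in \cite{RvH15}. The linear algebra in
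section \ref{sec:info} is in the spirit of the identification theory of
Blackwell and Koopmans \cite{BK57}. Counting sign patterns to bound the
complexity of a parametric family is a standard device of learning theory
\cite{GJ95}.
\end{rem}

Section \ref{sec:construct} constructs the two hidden processes. Section
\ref{sec:info} contains the main estimate, from which we deduce Theorems
\ref{thm:main} and \ref{thm:cont} in sections \ref{sec:pf} and \ref{sec:pf2}.
The appendix explains why \eqref{eq:rate} is incompatible with
\eqref{eq:exchg}.

\section{Construction}
\label{sec:construct}

We will use the following criterion twice. A stationary Markov process is
purely nondeterministic if its semigroup satisfies $P^nf\to\mu(f)$ in $L^2(\mu)$
for a dense set of $f$. Indeed, the convergence then holds for all
$f\in L^2(\mu)$. By the Markov property,
$\EE[U|\FF^X_{-\infty,-n}]\to\EE[U]$ for every $U\in L^2(\FF^X_{k,\infty})$ and
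every $k$, and such variables are dense in $L^2(\FF^X_{-\infty,\infty})$.

\subsection{Discrete time}

Let $(a_k)_{k\in\ZZ}$ be i.i.d.\ fair bits, independent of $(\beta_{k,j})$.
Regarding $\xi_k$ as a real number, put
\[
  X_k=\sum_{i\ge1}2^{-i}(a_{k+i}-\xi_{k+i})\pmod 1.
\]
This process is a factor of an i.i.d.\ sequence and satisfies
\eqref{eq:chain}. Each $X_l$ is uniform and independent of the whole sequence
$\xi$. For $l<k$, the vector $X_{l,k-1}$ is a function of $X_l$ and
$\xi_{l+1,k-1}$, and is therefore independent of $\xi_k$. Thus $X$ is a
stationary Markov chain with kernel $Pf(x)=\EE[f(2x+\xi_0)]$, which is Feller.

For $\theta\in\ZZ$, let $\chi_\theta(x)=e^{2\pi\mathrm{i}\theta x}$ and
$\varphi_j(\theta)=1-q_j+q_j\chi_\theta(3^{-j})$. Then
$1-2q_j\le|\varphi_j(\theta)|\le1$ and
$P\chi_\theta=\prod_j\varphi_j(\theta)\,\chi_{2\theta}$. Moreover,
\begin{equation}
\label{eq:gap}
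  |\varphi_j(\theta)|^2=1-3q_j(1-q_j)\le(1-q_j)^2
  \qquad\text{if }3^{j-1}\mid\theta\text{ and }3^j\nmid\theta.
\end{equation}
Every $\theta\ne0$ satisfies this condition for some $j$, and the condition is
preserved by doubling $\theta$. Hence $|P^n\chi_\theta|\le(1-q_j)^n$. As
trigonometric polynomials are dense in $C(\TT)$, the first part of Theorem
\ref{thm:main} follows.

For later use, note that a $\{0,1\}$-valued variable with mean at most $q$ has
entropy at most $q(1+\log(1/q))\le2\sqrt q$. Since $q_{j+1}=q_j^{100}$, we have
\begin{equation}
\label{eq:tail}
  \sum_{i>j}2\sqrt{q_i}\le q_j^3\qquad\text{for all }j\ge1.
\end{equation}

\subsection{Continuous time}
\label{sec:conscont}

Let $\Gamma=\bigoplus_{i\ge1}\ZZ/2\ZZ$, and let $\Gamma_j$ be the subgroup
supported on the first $j$ coordinates. Let $(N_t)_{t\in\RR}$, $N_0=0$, be the
random walk on $\Gamma$ whose coordinates flip independently, the $i$th at rate
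$q_i$. The total jump rate is less than one.

Let $L$ be the set of $1$-Lipschitz functions $\RR\to[0,1]$, which is compact
for locally uniform convergence. Let $\rho$ be the law on $L$ of
$s\mapsto\min\{1,\operatorname{dist}(s,\Lambda)\}$, where $\Lambda$ is a unit
rate Poisson process on $\RR$. This law is shift invariant. Under it, the
restrictions to intervals at mutual distances at least $2$ are independent.

Put $E=L^\Gamma$ and $\mu=\rho^{\otimes\Gamma}$. The group $\Gamma\times\RR$
acts continuously on $E$, preserving $\mu$, by
\[
  (T_{\gamma,t}x)(\gamma',s)=x(\gamma+\gamma',s+t).
\]
Take $X_0\sim\mu$ independent of $N$, and define $X_t=T_{N_t,t}X_0$. Each $X_t$
has law $\mu$ and is independent of $N$. It follows that $X$ is a stationary
Markov process with the Feller semigroup $P_tf(x)=\EE[f(T_{N_t,t}x)]$.

Suppose $f\in L^2(\mu)$ has mean zero and depends only on the coordinates
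$\gamma\in\Gamma_j$. Then $f\circ T_{\gamma,t}$ and $f\circ T_{\gamma',t}$ are
independent unless $\gamma-\gamma'\in\Gamma_j$. If $\tilde N$ is an independent
copy of $N$, we obtain
\[
  \mu(|P_tf|^2)\le\mu(f^2)\,\PP[N_t-\tilde N_t\in\Gamma_j]
  =\mu(f^2)\prod_{i>j}\frac{1+e^{-4q_it}}{2}\xrightarrow{t\to\infty}0.
\]
Thus $X$ is purely nondeterministic.

\section{An information bound}
\label{sec:info}

In this section a random sequence is observed through a finite-state Markov
chain. We show that a positive amount of information gets through per unit
time. The bound must not depend on the regularity of the sequence.

Let $G$ be a set with $d$ elements. Equip $V=\RR^G$ with the inner product
$\langle f,f'\rangle=d^{-1}\sum_gf(g)f'(g)$ and the associated norm. Let $K$ be
a doubly stochastic matrix on $G$, and let $0<q<1$. Consider a random element
$Z$ of a Polish space, a $G$-valued process $(g_k)_{k\ge0}$, and a
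$\{0,1\}$-valued process $(B_k)_{k\ge1}$. We make three assumptions.
\begin{itemize}
\item[(A1)] The variable $g_0$ is uniform and independent of $Z$. For each
$k\ge1$, the conditional law of $(g_k,B_k)$ given $(Z,g_{0,k-1},B_{1,k-1})$
depends only on $k$, $Z$ and $g_{k-1}$, and its first marginal is
$K(g_{k-1},\cdot\,)$.
\item[(A2)] The matrix $K$ is invertible, $\|K^{-1}\|\le2$, and
$\|Kf\|\le(1-q)\|f\|$ whenever $\langle f,1\rangle=0$.
\end{itemize}
In particular, each $g_k$ is uniform and independent of $Z$. Define
$Z$-measurable vectors $v_k,w_k\in V$ by
\[
  v_k(g)=\PP[B_k=1|Z,g_k=g],\qquad (Kw_k)(g)=\PP[B_k=1|Z,g_{k-1}=g].
\]
The last assumption involves parameters $\sigma>0$ and $r\in\mathbb N$.
\begin{itemize}
\item[(A3)] There are $Z$-measurable $u_k\in[0,1]^G$ such that, for all
$k\ge1$ and $g\in G$,
\begin{gather*}
  \EE\big[\Var\big(u_k(g)\,\big|\,u_{k+r}(g),u_{k+2r}(g),\ldots\big)\big]
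  \ge\sigma^2,\\
  \EE\|u_k-v_k\|^2\le\sigma^2/16,\qquad \|v_k-w_k\|\le\sigma/4\quad\text{a.s.}
\end{gather*}
\end{itemize}
In the discrete time application we will simply have $u_k=v_k=w_k$.

\begin{prop}
\label{prop:info}
There is a constant $d_0$, depending only on $\sigma$ and $r$, such that
{\rm(A1)--(A3)} and $d\ge d_0$ imply
\[
  \liminf_{n\to\infty}\frac1n\,I(Z;B_{1,n})\ge q\,e^{-6d^4}.
\]
\end{prop}

If $B$ carries little information about $Z$, then the conditional correlations
$\EE[B_kB_l|Z]$ can be read off from the past of $B$. We first show that these
correlations nearly determine the sequence $v_k$. This will be played against
the unpredictability required by (A3).

\subsection{Recovering a sequence from its correlations}

We use a theorem of Warren \cite[Theorem 3]{War68}: if $f_1,\ldots,f_s$ are real
polynomials of degree at most $D$ in $n\le s$ variables, then at most
$(4eDs/n)^n$ vectors in $\{-1,1\}^s$ occur as
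$(\operatorname{sgn}f_i(x))_{i\le s}$. The same bound holds for the number of
vectors $(\mathbf 1_{f_i(x)\ge0})_{i\le s}$. To see this, choose one point $x$
for each such vector and add a sufficiently small positive constant to every
$f_i$.

From now on, set
\[
  m=d^3,\qquad\delta=e^{-2d^4}.
\]

\begin{lem}
\label{lem:cover}
Assume {\rm(A2)}, and let $d$ exceed a sufficiently large absolute constant.
For every real array $c=(c_{kl})_{1\le k<l\le m}$, there is a Borel map
$v\mapsto z$ from $([0,1]^G)^m$ to itself with the following properties.
\begin{enumerate}
\item The map takes at most $\exp(m/\sqrt d)$ values.
\item Suppose that $\alpha\ge0$ and $w\in V^m$ satisfy $\|v_l-w_l\|\le\alpha$
for all $l$, and that $|\langle v_k,K^{l-k}w_l\rangle-c_{kl}|\le\delta$ for all
$k<l$. Then
\[
  \sum_{l=1}^m\|v_l-z_l\|^2\le m\,(2\alpha^2+1/d).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the adjoint of $K$, so that $\|A\|\le1$ and $\|A^{-1}\|\le2$. Given
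$v$, we inspect $l=1,\ldots,m$ in turn and declare some of these indices
\emph{exceptional}. Let $k_1<\cdots<k_t$ be the exceptional indices below $l$.
Let $M_l:\RR^t\to V$ be the linear map with columns $A^{l-k_i}v_{k_i}$, and let
$V_l$ be its range. We declare $l$ exceptional if
$\operatorname{dist}(v_l,V_l)>1/d$.

To pass from $M_l$ to $M_{l+1}$, one appends the column $v_l$ if $l$ is
exceptional, and then multiplies by $A$. The columns therefore remain linearly
independent, and there are at most $d$ exceptional indices. Let
$D_l=\det(M_l^*M_l)$, with $D_l=1$ if $t=0$, so that $\sqrt{D_l}$ is the volume
spanned by the columns. Appending a column multiplies this volume by at least
$1/d$, and applying $A$ multiplies it by at least $2^{-d}$. Hence
$\sqrt{D_l}\ge d^{-d}2^{-dm}$. The columns have norm at most one, so all
singular values of $M_l$ are at most $\sqrt d$. Consequently they are all at
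least $d^{-2d}2^{-d^4}\ge e^{-d^4}$, and
\begin{equation}
\label{eq:cond}
  \|M_l(M_l^*M_l)^{-1}\|\le e^{d^4}.
\end{equation}
Now define
\[
  y_l=M_l(M_l^*M_l)^{-1}(c_{k_il})_{i\le t},\qquad
  z_l(g)=\frac1d\,\#\{1\le i\le d:y_l(g)\ge i/d\},
\]
where $y_l=0$ if $t=0$. Thus $z_l$ is obtained by truncating the coordinates of
$y_l$ to $[0,1]$ and rounding them down to multiples of $1/d$.

We prove the first property. There are at most $(m+1)^d$ choices for the set of
exceptional indices. Fix one, and regard the coordinates of the exceptional
vectors as $d^2$ real variables, adding dummy variables if necessary. By
Cramer's rule, $D_l$ and $D_ly_l(g)$ are polynomials of degree at most $2d$ in
these variables. As $D_l>0$, the sequence $z$ is determined by which of the
$md^2=d^5$ polynomials $D_ly_l(g)-(i/d)D_l$ are nonnegative. By Warren's
theorem, the total number of values of $z$ is at most
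\[
  (m+1)^d(8ed^4)^{d^2}\le\exp(d^{5/2})=\exp(m/\sqrt d)
\]
when $d$ is large.

For the second property, let $Q_l=M_l(M_l^*M_l)^{-1}M_l^*$ be the orthogonal
projection on $V_l$. The $i$th entry of $M_l^*w_l$ is
$\langle v_{k_i},K^{l-k_i}w_l\rangle$. By \eqref{eq:cond},
\[
  \|y_l-Q_lw_l\|\le e^{d^4}\sqrt d\,\delta\le1/d.
\]
If $l$ is not exceptional, then
\[
  \|v_l-y_l\|\le\|v_l-Q_lv_l\|+\|Q_l(v_l-w_l)\|+\|Q_lw_l-y_l\|\le\alpha+2/d.
\]
Truncation does not increase the distance to $v_l$, so
$\|v_l-z_l\|\le\alpha+3/d$. If $l$ is exceptional, we use $\|v_l-z_l\|\le1$.
The sum of squares is thus at most $m(2\alpha^2+18/d^2)+d=m(2\alpha^2+19/d^2)$,
which suffices for $d\ge19$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:info}}

Put $b=\lceil3d^4/q\rceil$ and $I_n=I(Z;B_{1,n})$. As $I_n$ is nondecreasing,
it suffices to consider those $n$ for which $n-b$ is a positive multiple of
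$m$. We use Pinsker's inequality in the form $\Delta^2\le\frac12D$, where
$\Delta$ is the largest difference between the probabilities that two laws
assign to an event, and $D$ is their relative entropy.

\medskip\noindent\emph{Step 1: conditional correlations.}
Let $0\le s<k<l$, and put $f(g)=\EE[B_kB_l|Z,g_{k-1}=g]\in[0,1]$. By (A1),
\[
  \EE[B_kB_l|Z,B_{1,s},g_s]=(K^{k-1-s}f)(g_s).
\]
Also $\EE[B_l|Z,g_k,B_k]=(K^{l-k}w_l)(g_k)$, so that
\[
  \langle f,1\rangle=\EE[B_kB_l|Z]=\langle v_k,K^{l-k}w_l\rangle.
\]
The supremum norm on $V$ is at most $\sqrt d\,\|\cdot\|$. Hence (A2) gives
\begin{equation}
\label{eq:corr}
  \big|\EE[B_kB_l|Z,B_{1,s}]-\langle v_k,K^{l-k}w_l\rangle\big|
  \le\sqrt d\,(1-q)^b\le\delta/2\qquad\text{if }s+b<k<l.
\end{equation}

\medskip\noindent\emph{Step 2: an approximation of $v$.}
For $0\le i<(n-b)/m$, consider the block $J_i=\{b+im+1,\ldots,b+(i+1)m\}$.
Apply the map of Lemma \ref{lem:cover} to $(v_l)_{l\in J_i}$, using the array
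\[
  c_{kl}=\EE[B_kB_l|B_{1,im}],\qquad k<l,\quad k,l\in J_i,
\]
and call the result $(z_l)_{l\in J_i}$. Put $z_l=0$ for $l\le b$, and let
$S=(B_{1,n},z_{1,n})$. The arrays are functions of $B_{1,n}$. By the first part
of the lemma, $S$ takes finitely many values and
\begin{equation}
\label{eq:IS}
  I(Z;S)\le I_n+H(S|B_{1,n})\le I_n+n/\sqrt d.
\end{equation}

Let $\Delta_i$ be the largest difference between the probabilities of an event
under the conditional laws of $B_{im+1,b+(i+1)m}$ given $(Z,B_{1,im})$ and given
$B_{1,im}$. If $\Delta_i\le\delta/2$, then \eqref{eq:corr} with $s=im$ shows
that the second part of the lemma applies on $J_i$, with $\alpha=\sigma/4$. By
the inequalities of Markov and Pinsker,
\[
  \PP[\Delta_i>\delta/2]\le2\delta^{-2}\,
  I(Z;B_{im+1,b+(i+1)m}|B_{1,im}).
\]
Each time belongs to at most $b/m+2$ of the intervals $[im+1,b+(i+1)m]$. By the
chain rule, these conditional informations therefore sum to at most
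$(b/m+2)I_n$. Using $\|v_k-z_k\|\le1$ for $k\le b$ and on the blocks with
$\Delta_i>\delta/2$, we obtain
\begin{equation}
\label{eq:upper}
  \sum_{k=1}^n\EE\|v_k-z_k\|^2
  \le b+n\Big(\frac{\sigma^2}{8}+\frac1d\Big)+2\delta^{-2}(b+2m)I_n.
\end{equation}

\medskip\noindent\emph{Step 3: the information needed to approximate $u$.}
Fix $g\in G$, and write $U_k=u_k(g)$ and
$\mathcal U_k=\sigma\{U_{k+r},U_{k+2r},\ldots\}$. Since $z_k$ is
$S$-measurable and $U_k\in[0,1]$, assumption (A3) and Pinsker's inequality give
\begin{align*}
  \EE[(U_k-z_k(g))^2]&\ge\EE[\Var(U_k|S,\mathcal U_k)]\\
  &=\EE[\Var(U_k|\mathcal U_k)]
   -\EE\big[(\EE[U_k|S,\mathcal U_k]-\EE[U_k|\mathcal U_k])^2\big]\\
  &\ge\sigma^2-\tfrac12I(U_k;S|\mathcal U_k).
\end{align*}
By the chain rule, the sum of $I(U_k;S|\mathcal U_k)$ over the $k\le n$ in one
residue class modulo $r$ is at most $I(Z;S)$. Summing over $k$ and averaging
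over $g$ yields
\begin{equation}
\label{eq:lower}
  \sum_{k=1}^n\EE\|u_k-z_k\|^2\ge n\sigma^2-\frac r2\,I(Z;S).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
By (A3), $\EE\|u_k-z_k\|^2\le\sigma^2/8+2\,\EE\|v_k-z_k\|^2$. Combining this
with \eqref{eq:IS}, \eqref{eq:upper} and \eqref{eq:lower}, we find
\[
  n\Big(\frac{5\sigma^2}{8}-\frac2d-\frac{r}{2\sqrt d}\Big)-2b
  \le\Big(\frac r2+4e^{4d^4}(b+2m)\Big)I_n.
\]
Note that $b+2m\le6d^4/q$. If $d$ is large in terms of $\sigma$ and $r$, the
coefficient of $n$ is at least $\sigma^2/2$, and the coefficient of $I_n$ is at
most $\sigma^2e^{6d^4}/2q$. It remains to divide by $n$ and let $n\to\infty$.
\qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:pf}

The first part was proved in section \ref{sec:construct}. For the second, Lemma
\ref{lem:rate} shows that the limit in \eqref{eq:rate} exists. By Corollary
\ref{cor:rate}, we need only show that it is positive.

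As $I(X_0;Y_0)>0$, there is a Borel set $C\subset F$ such that $p(x)=\Phi(x,C)$
is not a.e.\ constant. Put $B_k=\mathbf 1_C(Y_k)$. Some Fourier coefficient of
$p$ at a nonzero frequency does not vanish. Choose $r$ such that $2^r$ does not
divide this frequency. Then
\[
  \sigma:=\|p-p_r\|_{L^2(\mu)}>0,\qquad\text{where}\quad
  p_r(x)=2^{-r}\sum_{i=0}^{2^r-1}p(x+i2^{-r}).
\]
The parameters $\sigma$ and $r$ are now fixed. Let $j$ be a large integer, and
put $G=3^{-j}\ZZ/\ZZ$ and $d=3^j$. Split the noise into the independent parts
\[
  \xi_k'=\sum_{i\le j}3^{-i}\beta_{k,i},\qquad
  \xi_k''=\sum_{i>j}3^{-i}\beta_{k,i}.
\]
Let $Z_0$ be uniform on $\TT$ and $g_0$ uniform on $G$, independent of each
other and of the noise. Define, modulo one,
\[
  Z_k=2Z_{k-1}+\xi_k'',\qquad g_k=2g_{k-1}+\xi_k'.
\]
Then $(Z_k+g_k)_{k\ge0}$ has the law of $(X_k)_{k\ge0}$. We may therefore
assume that $X_k=Z_k+g_k$, and that the $Y_k$ are independent with laws
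$\Phi(X_k,\cdot\,)$ given all these variables. We verify the assumptions of
Proposition \ref{prop:info} with $Z=(Z_k)_{k\ge0}$.

Assumption (A1) holds with $Kf(g)=\EE[f(2g+\xi_1')]$. This matrix is doubly
stochastic because doubling permutes $G$.

The characters $\chi_\theta$, $\theta\in\ZZ/3^j\ZZ$, form an orthonormal basis
of the complexification of $V$, and
\[
  K\chi_\theta=\varphi_1(\theta)\cdots\varphi_j(\theta)\,\chi_{2\theta}.
\]
Doubling also permutes the frequencies. All the multipliers have modulus at
least $\prod_i(1-2q_i)\ge1/2$. By \eqref{eq:gap}, those with $\theta\ne0$ have
modulus at most $1-q_j$. Thus (A2) holds with $q=q_j$.

We have $v_k(g)=w_k(g)=p(Z_k+g)$, and we take $u_k=v_k$. The variables
$u_{k+r}(g),u_{k+2r}(g),\ldots$ are functions of $2^rZ_k$ and
$(\xi_l'')_{l>k}$. As $Z_k$ is uniform and independent of these later kicks,
\[
  \EE[u_k(g)|2^rZ_k,(\xi''_l)_{l>k}]=p_r(Z_k+g).
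\]
The expected conditional variance in (A3) is therefore at least $\sigma^2$.

For all sufficiently large $j$, Proposition \ref{prop:info} now gives
\[
  \liminf_{n\to\infty}\frac1n\,I(Z;B_{1,n})\ge q_j\,e^{-6\cdot81^j}\ge q_j^2.
\]
On the other hand, $Z_0$ and $Y_{1,n}$ are conditionally independent given
$X_0$. By the data processing inequality and \eqref{eq:tail},
\begin{align*}
  I(Z;B_{1,n})=I(Z_0,\xi''_{1,n};B_{1,n})
  &\le I(Z_0;B_{1,n})+nH(\xi_1'')\\
  &\le I(X_0;Y_{1,n})+nq_j^3.
\end{align*}
The limit in \eqref{eq:rate} is thus at least $q_j^2-q_j^3>0$. \qed

\section{Proof of Theorem \ref{thm:cont}}
\label{sec:pf2}

Let $X$ be the process of section \ref{sec:conscont}, and let $\varsigma>0$ be
the standard deviation of $h$ under $\mu$. Let $\tilde h$ be the conditional
expectation of $h$ given $\{x(\gamma,s):\gamma\in\Gamma,\ |s|\le R\}$, where $R$
is so large that $\|h-\tilde h\|_{L^2(\mu)}\le\varsigma/10$. Then $\tilde h$ is
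bounded and its standard deviation satisfies $\tilde\varsigma\ge9\varsigma/10$.

For a time step $0<\tau\le1/4$, to be chosen below, put
\[
  B_k=\mathbf 1_{\{Y_{k\tau}>Y_{(k-1)\tau}\}},\qquad
  \kappa=\sqrt{\tau/2\pi},\qquad\sigma=\kappa\tilde\varsigma,\qquad
  r=\lceil(2R+2)/\tau\rceil.
\]
Let $G=\Gamma_j$ and $d=2^j$. Write $N=N'+N''$, where $N'$ consists of the first
$j$ coordinates. We may assume that $X_0=T_{g_0,0}x_*$, where $x_*\sim\mu$,
$g_0$ is uniform on $G$, and $x_*,g_0,N,W$ are independent. Define
\[
  g_k=g_0+N'_{k\tau},\qquad Z=\big(x_*,(N''_{k\tau})_{k\ge0}\big).
\]

\begin{lem}
\label{lem:verify}
If $\tau$ is sufficiently small, then {\rm(A1)--(A3)} hold for every $j$, with
$q=\tau q_j$.
\end{lem}

\begin{proof}
Given $Z$, the pieces of $N''$ on different intervals $[(k-1)\tau,k\tau]$ are
independent bridges, and they are independent of $g_0$, $N'$ and $W$. This
gives (A1), with $Kf(g)=\EE[f(g+N'_\tau)]$. The matrix $K$ is symmetric, with
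eigenvalues $\exp(-2\tau\sum_{i\in J}q_i)$ for $J\subset\{1,\ldots,j\}$. Hence
(A2) holds, and $\|K^{-1}-\mathrm{Id}\|\le e^{2\tau}-1\le4\tau$.

The event that $N'$ jumps in the $k$th interval has probability at most $\tau$.
It is independent of $(Z,g_{k-1})$, and also of $(Z,g_k)$, and on its complement
$g_k=g_{k-1}$. Therefore $|v_k(g)-(Kw_k)(g)|\le\tau$ for all $g$. As
$\|Kw_k\|\le1$, it follows that $\|v_k-w_k\|\le5\tau$. This is at most
$\sigma/4$ for small $\tau$.

Next, define
\[
  u_k(g)=\tfrac12+\kappa\,\tilde h\big(T_{g+N''_{k\tau},\,k\tau}\,x_*\big),
\]
which lies in $[0,1]$ for small $\tau$. Given $N''$, the variable $u_k(g)$
depends only on the restriction of $x_*$ to the times $[k\tau-R,k\tau+R]$.
Along a residue class modulo $r$, these intervals are at mutual distances at
least $2$. So $u_k(g),u_{k+r}(g),\ldots$ are conditionally i.i.d., with the law
of $\frac12+\kappa\tilde h$ under $\mu$. This law does not depend on $N''$, so
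they are unconditionally i.i.d.\ with variance $\sigma^2$.

It remains to compare $u_k$ and $v_k$. Let
$\bar h_k=\tau^{-1}\int_{(k-1)\tau}^{k\tau}h(X_s)\,ds$, and let $\Psi$ be the
standard normal distribution function. Then
\[
  v_k(g_k)=\EE[\Psi(\sqrt\tau\,\bar h_k)|Z,g_k],\qquad
  u_k(g_k)=\tfrac12+\kappa\tilde h(X_{k\tau}),
\]
and $\Psi(\sqrt\tau\,\bar h_k)=\frac12+\kappa\bar h_k+O(\tau^{3/2})$. Recall that
$g_k$ is uniform and independent of $Z$. By Jensen's inequality,
\begin{align*}
  (\EE\|u_k-v_k\|^2)^{1/2}&=\|u_k(g_k)-v_k(g_k)\|_{L^2(\PP)}\\
  &\le\kappa\varsigma/10+\kappa\|\bar h_k-h(X_{k\tau})\|_{L^2(\PP)}
  +O(\tau^{3/2}).
\end{align*}
The last norm does not depend on $k$ or $j$. It tends to zero with $\tau$,
because $P_t$ is strongly continuous on $L^2(\mu)$. Since
$\sigma/4\ge9\kappa\varsigma/40$, the right side is at most $\sigma/4$ for
small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
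Fix $\tau$ as in Lemma \ref{lem:verify}; this also fixes $\sigma$ and $r$. By
\eqref{eq:tail}, $H(N''_\tau)\le q_j^3$. As in section \ref{sec:pf},
\[
  I(Z;B_{1,n})\le I(x_*;B_{1,n})+nH(N''_\tau)\le I(X_0;B_{1,n})+nq_j^3.
\]
Taking $j$ large, Proposition \ref{prop:info} yields
\begin{equation}
\label{eq:ratecont}
  \liminf_{n\to\infty}\frac1n\,I(X_0;B_{1,n})
  \ge\tau q_j\,e^{-6\cdot16^j}-q_j^3>0.
\end{equation}

Now consider the path segments
\[
  \bar X_k=(X_{(k-1)\tau+s})_{0\le s\le\tau},\qquad
  \bar Y_k=(Y_{(k-1)\tau+s}-Y_{(k-1)\tau})_{0\le s\le\tau}.
\]
They form a stationary hidden Markov model in Polish path spaces. The
Cameron--Martin formula gives $I(\bar X_0;\bar Y_0)\le\tau\mu(h^2)/2$, and by
\eqref{eq:ratecont} this model satisfies \eqref{eq:rate}. Let $\GG$ be the left
side of \eqref{eq:exchg}, which is the same for the two models. By Lemma
\ref{lem:rate}, the conditional laws of $\bar Y_1$ given $\GG$ and given
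$\FF^Y_{-\infty,0}$ are not a.s.\ equal. By the Markov property, they are
obtained by applying one and the same kernel to
\[
  \pi^{\max}=\PP[X_0\in\cdot\,|\GG],\qquad
  \pi^{\min}=\PP[X_0\in\cdot\,|\FF^Y_{-\infty,0}].
\]
Thus $\pi^{\max}\ne\pi^{\min}$ with positive probability, and \eqref{eq:exchg}
fails.

For the last assertion we follow Kunita. When $E$ is compact, $X$ is Feller and
$h$ is continuous, the filter is a Feller Markov process
\cite[section 2]{Kun71}; this part of his paper is not affected by the gap.
Started at $\mu$, the filter at time $t$ has the law of
$\PP[X_0\in\cdot\,|\FF^Y_{-t,0}]$. Started at $\delta_x$ with $x\sim\mu$, it has
the law of $\PP[X_0\in\cdot\,|\FF^Y_{-\infty,0}\vee\FF^X_{-\infty,-t}]$. By
martingale convergence, these laws converge weakly to the laws of $\pi^{\min}$
and $\pi^{\max}$. The limits have barycenter $\mu$, and they are invariant by
the Feller property. They are distinct because, for some continuous $f$,
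\[
  \EE[\pi^{\max}(f)^2]-\EE[\pi^{\min}(f)^2]
  =\EE[(\pi^{\max}(f)-\pi^{\min}(f))^2]>0.\qedhere
\]
\end{proof}

\appendix

\section{Information rate and ergodicity of the filter}

In this appendix, $(X_k,Y_k)_{k\in\ZZ}$ is any stationary hidden Markov model
with $I(X_0;Y_0)<\infty$. We put
$\GG_n=\FF^Y_{-\infty,0}\vee\FF^X_{-\infty,-n}$ and $\GG=\bigcap_n\GG_n$. Let
$\lambda$ be the law of $Y_0$. As the information is finite, $(X_0,Y_0)$ has a
density $\ell$ with respect to $\mu\otimes\lambda$. In particular,
$\Phi(x,dy)=\ell(x,y)\lambda(dy)$ for $\mu$-a.e.\ $x$.

\begin{lem}
\label{lem:rate}
We have
\[
  \lim_{n\to\infty}\frac1n\,I(X_0;Y_{1,n})=I(\GG;Y_1)-I(\FF^Y_{-\infty,0};Y_1).
\]
In particular, if the limit is positive, then the conditional laws of $Y_1$
given $\GG$ and given $\FF^Y_{-\infty,0}$ are not a.s.\ equal.
\end{lem}

\begin{proof}
Let $\mathcal A$ be a sub-$\sigma$-field of
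$\FF^X_{-\infty,0}\vee\FF^Y_{-\infty,0}$. The conditional law of $Y_1$ given
$\mathcal A$ has the density $\ell_{\mathcal A}(y)=\EE[\ell(X_1,y)|\mathcal A]$,
which we compute using a regular conditional law of $X_1$. With
$\psi(t)=t\log t$,
\[
  I(\mathcal A;Y_1)=\int\EE[\psi(\ell_{\mathcal A}(y))]\,\lambda(dy),\qquad
  -e^{-1}\le\psi(\ell_{\mathcal A}(y))\le\EE[\psi(\ell(X_1,y))|\mathcal A].
\]
Moreover, $\int\EE[\psi(\ell(X_1,y))]\lambda(dy)=I(X_0;Y_0)<\infty$. So for
$\lambda$-a.e.\ $y$, the variables $\psi(\ell_{\mathcal A}(y))$ are uniformly
integrable. Martingale convergence for each such $y$, followed by dominated
convergence in $y$, shows that $I(\mathcal A;Y_1)$ is continuous along
increasing and along decreasing sequences of $\sigma$-fields $\mathcal A$.

By the chain rule, stationarity and the Markov property,
\begin{align*}
  I(X_0;Y_{1,n+1})-I(X_0;Y_{1,n})
  &=I(X_0,Y_{1,n};Y_{n+1})-I(Y_{1,n};Y_{n+1})\\
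  &=I(\GG_n;Y_1)-I(\FF^Y_{-n+1,0};Y_1),
\end{align*}
all terms being finite. The right side converges to
$I(\GG;Y_1)-I(\FF^Y_{-\infty,0};Y_1)$, and so do its Ces\`aro means.
\end{proof}

\begin{cor}
\label{cor:rate}
If \eqref{eq:rate} holds, then \eqref{eq:exchg} fails, \eqref{eq:unstable}
holds for some bounded continuous $f$, and there is more than one
$\mathsf{\Pi}$-invariant measure with barycenter $\mu$.
\end{cor}

\begin{proof}
The conditional laws of $Y_1$ in Lemma \ref{lem:rate} are obtained by applying
the kernel $P\Phi$ to the corresponding conditional laws of $X_0$. The latter
therefore differ with positive probability. As countably many bounded continuous
functions separate the probability measures on $E$, one such function $f$
satisfies
\[
  \EE\big|\EE[f(X_0)|\GG]-\EE[f(X_0)|\FF^Y_{-\infty,0}]\big|>0.
\]
Hence \eqref{eq:exchg} fails. By stationarity, the Markov property and
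martingale convergence, this quantity is the limit in \eqref{eq:unstable}.

Finally, redefine $\Phi(x,\cdot\,)$ to be $\lambda$ on the $\mu$-null set where
it is not given by $\ell$. The new kernel has a transition density, and the law
of the model is unchanged. If $\mathsf m$ has barycenter $\mu$, then $\nu P$
does not charge this null set for $\mathsf m$-a.e.\ $\nu$, so
$\mathsf{\Pi}(\nu,\cdot\,)$ is unchanged for $\mathsf m$-a.e.\ $\nu$. The two
kernels thus give the same invariant measures with barycenter $\mu$, and
Theorem \ref{thm:kunita} shows that there is more than one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL04}
Baxendale, P., Chigansky, P., and Liptser, R. (2004).
Asymptotic stability of the Wonham filter: ergodic and nonergodic signals.
\emph{SIAM J. Control Optim.} \textbf{43}, 643--669.

\bibitem{BK57}
Blackwell, D. and Koopmans, L. (1957).
On the identifiability problem for functions of finite Markov chains.
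\emph{Ann. Math. Statist.} \textbf{28}, 1011--1015.

\bibitem{GJ95}
Goldberg, P. W. and Jerrum, M. R. (1995).
Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by
real numbers. \emph{Machine Learning} \textbf{18}, 131--148.

\bibitem{Kun71}
Kunita, H. (1971).
Asymptotic behavior of the nonlinear filtering errors of Markov processes.
\emph{J. Multivariate Anal.} \textbf{1}, 365--393.

\bibitem{LPS02}
Lindenstrauss, E., Peres, Y., and Schlag, W. (2002).
Bernoulli convolutions and an intermediate value theorem for entropies of
$K$-partitions. \emph{J. Anal. Math.} \textbf{87}, 337--367.

\bibitem{MR03}
Matzinger, H. and Rolles, S. W. W. (2003).
Reconstructing a random scenery observed with random errors along a random walk
path. \emph{Probab. Theory Related Fields} \textbf{125}, 539--577.

\bibitem{RvH15}
Rebeschini, P. and van Handel, R. (2015).
Phase transitions in nonlinear filtering.
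\emph{Electron. J. Probab.} \textbf{20}. arXiv:1401.6450.

\bibitem{TvH14}
Tong, X. T. and van Handel, R. (2014).
Conditional ergodicity in infinite dimension.
\emph{Ann. Probab.} \textbf{42}, 2243--2313.

\bibitem{vH09}
van Handel, R. (2009).
The stability of conditional Markov processes and Markov chains in random
environments. \emph{Ann. Probab.} \textbf{37}, 1876--1925.

\bibitem{vH12}
van Handel, R. (2012).
On the exchange of intersection and supremum of $\sigma$-fields in filtering
theory. \emph{Israel J. Math.} \textbf{192}, 763--784. arXiv:1009.0507.

\bibitem{War68}
Warren, H. E. (1968).
Lower bounds for approximation by nonlinear manifolds.
\emph{Trans. Amer. Math. Soc.} \textbf{133}, 167--178.

\end{thebibliography}

\end{document}
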